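\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,stmaryrd,booktabs,enumerate,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclarePairedDelimiter{\dbra}{\llbracket}{\rrbracket}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\twomel}{2^{<\omega}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\wgt}{\mathtt{wgt}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
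\newcommand{\PP}{\mathsf{P}}
\newcommand{\DD}{\mathsf{D}}

\title{Hausdorff measure, pathwise-randomness\\ and a spectrum of compactness principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pruned tree is \emph{path-incompressible} if its paths are Martin-L\"of random with a common bound on their deficiency. We determine when such a tree computes a larger one, in the sense of Hausdorff measure. For computable gauge functions $g,h$ we show that:
(a) every path-incompressible tree of positive $g$-measure computes one of positive $h$-measure if and only if $g=O(h)$; in particular, Hausdorff dimension cannot in general be increased;
(b) the principles ``every tree of positive Lebesgue measure has a perfect subtree of positive $g$-measure'' satisfy only the trivial implications in $\omega$-models; and
(c) box dimension, in contrast, can be raised from any positive value to any value below 1.
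So the interval between $\WWKL$ and $\WKL$ contains a dense chain of principles indexed by dimension, and a copy of every countable partial order. This answers Wang's question on dimension versions of the perfect subtree principles, and the worst-case form of the densification question of Barmpalias and Zhang.
\end{abstract}

\section{Introduction}\label{sec:intro}
A closed set of positive measure has a perfect subset, and even a perfect subset of positive measure. Chong, Li, Wang and Yang \cite{CLWY} asked about the logical strength of these two facts, denoted by $\PP$ and $\PP^+$. Barmpalias and Wang \cite{BW} showed that $\PP$ is strictly weaker than $\PP^+$, and that both lie strictly between weak weak K\"onig's lemma $\WWKL$ and weak K\"onig's lemma $\WKL$. Behind the first separation is a perfect tree of random reals which computes no tree of positive measure and finite randomness deficiency.

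Being perfect and having positive measure are the two ends of a classical scale of sizes, given by the Hausdorff measures. We treat the whole scale. Our aim is to:
\begin{itemize}
\item decide when a tree of random reals can be effectively turned into a larger one
\item find all the implications between the corresponding compactness principles.
\end{itemize}

Trees are nonempty subsets of $\twomel$ that are closed under prefixes, and $[T]$ is the set of paths through $T$. A tree is \emph{pruned} if every node has a proper extension in it, \emph{perfect} if every node has two incomparable extensions in it, and \emph{positive} if $\mu([T])>0$, where $\mu$ is the uniform measure. With $K$ denoting prefix-free complexity, let
\[
P_c:=\{x\in\twome : \forall n\ K(x\restr_n)\geq n-c\}.
\]
As in \cite{BZ}, a tree $T$ is \emph{path-incompressible} if it is pruned and $[T]\subseteq P_c$ for some $c$.

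\begin{defi}
A \emph{gauge} is a computable $g:\Nat\to\mathbb{Q}$ with $g(0)=1$ and $g(n)/2\leq g(n+1)\leq g(n)$. The \emph{$g$-weight} of $S\subseteq\twomel$ is $\wgt_g(S):=\sum_{\sigma\in S}g(|\sigma|)$. A pruned tree $T$ is \emph{$g$-positive} if there is $\eta>0$ such that $\wgt_g(S)\geq\eta$ for every finite $S$ that contains a prefix of each path of $T$.
\end{defi}

By compactness, this says that $[T]$ has positive Hausdorff measure for the gauge which gives size $g(n)$ to the cylinders of diameter $2^{-n}$. The gauges $g_s(n):=2^{-\lfloor sn\rfloor}$, for rational $s\in[0,1]$, determine Hausdorff dimension. Every pruned tree is $g_0$-positive, and $g_1$-positive means positive.

\subsection{Our results on the size of pathwise-random trees}
If $g=O(h)$ then every $g$-positive tree is already $h$-positive. We show that Turing reductions add nothing to this.

\begin{thm}\label{thm:degrees}
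For gauges $g,h$ the following are equivalent:
\begin{enumerate}[(i)]
\item every $g$-positive path-incompressible tree computes an $h$-positive path-incompressible tree;
\item $g=O(h)$.
\end{enumerate}
In fact every positive tree has a perfect $g$-positive subtree $T$ such that, for every gauge $h$ with $g\neq O(h)$, no $h$-positive path-incompressible tree is c.e.\ in $T$.
\end{thm}

No gap between $g$ and $h$ is required. It suffices that $g/h$ is unbounded, however slowly.

\begin{coro}\label{cor:dim}
For each rational $s\in[0,1)$ there is a perfect path-incompressible tree of Hausdorff dimension $s$ which computes no path-incompressible tree of larger Hausdorff dimension. There is also one of dimension 1 which computes no positive path-incompressible tree.
\end{coro}

Given an increasing sequence $\ell=(\ell_i)$, a tree is \emph{$\ell$-perfect} if each of its nodes of length $\ell_i$ has two extensions of length $\ell_{i+1}$ in it. Barmpalias and Zhang \cite[\S1, question (d)]{BZ} asked whether every sparse perfect path-incompressible tree can be effectively transformed into a denser one. For computable $\ell$ they gave a transformation that succeeds almost surely. In the worst case the answer is negative, even non-uniformly and for arbitrarily sparse targets.

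\begin{coro}\label{cor:dense}
For every computable increasing $\ell'$ there are a computable increasing $\ell$ and an $\ell$-perfect path-incompressible tree which computes no $\ell'$-perfect path-incompressible tree.
\end{coro}

The situation changes if we measure a tree by its \emph{width} $n\mapsto|T\cap2^n|$, that is, by box dimension.

\begin{thm}\label{thm:width}
Let $0<s<t<1$. Every path-incompressible tree of width at least $2^{sn}$ for almost all $n$ computes a path-incompressible tree of width at least $2^{tn}$ for almost all $n$.
\end{thm}

So for $s>0$ the tree of Corollary \ref{cor:dim} computes path-incompressible trees of box dimension arbitrarily close to 1. It follows that Theorem \ref{thm:degrees} cannot be proved by bounding the number of incompressible strings of each length that an oracle enumerates, which is how $\PP$ is separated from $\PP^+$ in \cite{BW}.

\subsection{Our results on compactness principles}
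Wang \cite[\S5]{Open} asked what becomes of the perfect subtree principles when measure is replaced by dimension. If the hypothesis is weakened to positive dimension then the existence of a path already implies $\WKL$, since any infinite tree can be interleaved with free bits (compare \cite{PF}). So we keep the hypothesis and vary the size of the subtree, as in Table \ref{tab}. These statements are formalized through finite covers of the levels of the subtree, and dimension $\geq s$ means $g_r$-positive for all nonnegative rationals $r<s$. Note that $\PP^{g_0}$ is $\PP$ and $\PP^{g_1}$ is $\PP^+$.

\begin{table}[ht]
\centering
\begin{tabular}{rl}
\toprule
$\PP^+$: & each positive tree contains a perfect positive tree\\
$\PP^g$: & each positive tree contains a perfect $g$-positive tree\\
$\DD_s$: & each positive tree contains a perfect tree of Hausdorff dimension $\geq s$\\
$\PP$: & each positive tree contains a perfect tree\\
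\bottomrule
\end{tabular}
\caption{Perfect subtree principles, graded by the size of the subtree}\label{tab}
\end{table}

The \emph{spectrum} of an $\omega$-model of $\RCA_0$ is the set of gauges $g$ such that $\PP^g$ holds in it. Call a set $\GG$ of gauges \emph{closed} if $g\in\GG$ and $g=O(h)$ imply $h\in\GG$. Spectra are clearly closed, and there is no other constraint on them.

\begin{thm}[Models]\label{thm:models}
Every closed set of gauges is the spectrum of an $\omega$-model of $\RCA_0$.
\end{thm}

Thus a set of principles $\PP^g$ implies $\PP^h$ in $\omega$-models exactly when $g=O(h)$ for one of its members.

\begin{coro}\label{cor:chain}
For rationals $0<s<t\leq1$, none of the implications
\[
\PP^+\to\DD_t\to\DD_s\to\PP
\]
reverses over $\RCA_0$, even in $\omega$-models. Moreover, every countable partial order embeds into the principles $\PP^g$, ordered by implication in $\omega$-models.
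\end{coro}

\subsection{Background and related work}\label{sec:related}
The separation of $\PP^+$ from $\WKL$ is due to Barmpalias and Wang \cite{BW} and, independently, Greenberg, Miller and Nies \cite{GMN}. Neighbouring principles are studied in \cite{HJS,Liu}, and jumps of perfect subtrees in \cite{Wang}. The effective content of finding subsets of finite Hausdorff measure is the subject of \cite{KR,GR}. The closest predecessor of our results is the separation of $\PP$ from $\PP^+$ in \cite{BW}, which is the case $g=g_0$, $h=g_1$.

Corollary \ref{cor:dim} is an analogue for trees of the theorem of Miller \cite{Miller} that the effective Hausdorff dimension of a real cannot in general be increased. Theorem \ref{thm:width} likewise parallels the extraction of packing dimension in \cite{FHPVW}. For reals, Zimand \cite{Zimand} showed that Miller's obstruction disappears given two independent sources. So a non-extraction theorem for single oracles need not give a separation of $\omega$-models, where solutions can be taken one after another. Most of our work goes into this point.

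We use several known ideas. Forcing with positive reservoirs comes from \cite{BW,GMN}, and hitting-sets from \cite{BW,BZ}. Building a model by preserving a weakness property is standard, see \cite{Patey}. The saturation argument in Lemma \ref{lem:thin} is in the spirit of the optimal covers of \cite{Miller}. Lemma \ref{lem:cover} is a relative of Talagrand's control by several points \cite{Talagrand} and of the ``it ain't over till it's over'' theorem \cite{MOO}, and its proof is a sequential coupling in the style of Marton \cite{Marton}. Liu \cite{Liu} used concentration of measure in a related forcing. Theorem \ref{thm:width} rests on dispersers of constant degree, see \cite{RT}. We prove all that we need about these tools.

\subsection{Randomness, measures and notation}
For background see \cite{DH,Simpson}. We write $\dbra{\sigma}$ for the set of reals extending $\sigma$, and $\dbra{S}$ for $\bigcup_{\sigma\in S}\dbra{\sigma}$. We abbreviate $g(|\sigma|)$ to $g(\sigma)$ and, for a measure $\nu$, abbreviate $\nu(\dbra{\sigma})$ to $\nu(\sigma)$. The measure $\mu$ conditioned on $\dbra{\sigma}$ is $\mu_\sigma$. \emph{Bounded density} always refers to $\mu$ or a power of it. A number $M$ is identified with $\{0,\dots,M-1\}$.

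Every gauge satisfies
\begin{equation}\label{eq:gauge}
2^{m-n}g(m)\leq g(n)\leq g(m)\qquad\text{for } m\leq n.
\end{equation}
So $2^ng(n)$ is nondecreasing, and
\begin{equation}\label{eq:gap}
g\neq O(h)\quad\Longrightarrow\quad \liminf_n h(n)/g(n)=0\ \text{ and }\ \lim_n 2^ng(n)=\infty.
\end{equation}
If a nonzero measure $\nu$ is concentrated on $[T]$ and $\nu(\sigma)\leq g(\sigma)$ for all $\sigma$, then $T$ is $g$-positive.

The classes $P_c$ are uniformly $\Pi^0_1$ and $\mu(P_c)\geq1-2^{-c}$. We fix a computable positive tree $W_1$ with $[W_1]=P_1$. The only further fact about randomness that we use is the following.

\begin{lem}\label{lem:test}
If $V_i$ are uniformly c.e.\ open sets with $\mu(V_i)\leq2^{-i}$, then for each $c$ we have $V_i\cap P_c=\emptyset$ for almost all $i$.
\end{lem}
\begin{proof}
Generate the $V_i$ by uniformly c.e.\ prefix-free sets. By the Kraft--Chaitin theorem, the generators $\sigma$ of $V_i$ satisfy $K(\sigma)\leq|\sigma|-i/2+O(1)$.
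\end{proof}

\section{Tame oracles}\label{sec:tame}
An algorithm without oracle cannot list arbitrarily small clopen sets that all meet $P_c$. An oracle which computes a member of $P_c$ can. We isolate a weaker property, which says that the small sets containing nothing on the list still cover most of the space, in a robust way.

Let $\Ss$ be a family of clopen sets. A clopen set is \emph{free} for $\Ss$ if it contains no member of $\Ss$, and \emph{$q$-free} if it is a union of $q$ free clopen sets. Clopen subsets of $q$-free sets are $q$-free, and the union of two $q$-free sets is $2q$-free.

Given clopen sets $B_0,\dots,B_{M-1}$, their \emph{$n$-shuffles} are the sets
\[
B^u:=\bigcup_{\tau\in2^n}\dbra{\tau}\cap B_{u(\tau)}\qquad\text{for } u:2^n\to M.
\]

\begin{defi}\label{def:tame}
Let $h$ be a gauge, $q\geq1$, $f:\Nat\to\Nat$ and $\eta>0$. An \emph{$(h,q,f,\eta)$-frame} for $\Ss$ consists of a number $M\geq1$, clopen sets $B_0,\dots,B_{M-1}$ and a finite $S\subseteq\twomel$ such that
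\begin{itemize}
\item $\dbra{S}\cup\bigcup_{i<M}B_i=\twome$ and $\wgt_h(S)\leq\eta$
\item every $f(M)$-shuffle of the $B_i$ is $q$-free for $\Ss$.
\end{itemize}
An oracle $z$ is \emph{$(h,q)$-tame} if, for each $c$, every $z$-c.e.\ family of clopen sets that all meet $P_c$ has an $(h,q,f,\eta)$-frame for every computable $f$ and rational $\eta>0$.
\end{defi}

The number $M$ may depend on $\Ss$, $f$ and $\eta$. It is essential that $q$ does not.

\begin{lem}\label{lem:base}
The empty oracle is $(h,1)$-tame for every gauge $h$.
\end{lem}
\begin{proof}
Let $\Ss$ be c.e., with all members meeting $P_c$. By Lemma \ref{lem:test} there is $k$ such that all members have measure $>2^{-k}$. Let $M:=2^k$, $n:=f(M)$ and $S:=\emptyset$. Let $B_i$ be the set of reals whose bits in positions $n,\dots,n+k-1$ spell $i$. Each $n$-shuffle has measure $2^{-k}$, so it is free.
\end{proof}

\begin{lem}\label{lem:weak}
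If $z$ is $(h,q)$-tame then no $h$-positive path-incompressible tree is c.e.\ in $z$.
\end{lem}
\begin{proof}
Let $T$ be pruned and $z$-c.e., with $[T]\subseteq P_c$. The members of $\Ss:=\{\dbra{\sigma}:\sigma\in T\}$ meet $P_c$, and free sets are disjoint from $[T]$. Take a frame for $f=0$ and any rational $\eta>0$. The $0$-shuffles are the $B_i$ themselves, so $[T]\subseteq\dbra{S}$ with $\wgt_h(S)\leq\eta$.
\end{proof}

Theorems \ref{thm:degrees} and \ref{thm:models} follow from the next result, which is proved in \S\ref{sec:comb} and \S\ref{sec:force}. A measure with rational values on the cylinders is regarded as an oracle. It computes its \emph{support tree} $\{\sigma:\nu(\sigma)>0\}$.

\begin{thm}[Preservation]\label{thm:pres}
Let $g$ be a gauge with $2^ng(n)\to\infty$, let $z$ be an oracle and let $W$ be a positive tree. There is a nonzero measure $\nu$, rational on cylinders, such that:
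\begin{enumerate}[(a)]
\item $\nu(\sigma)\leq g(\sigma)$ for all $\sigma$, and the support tree of $\nu$ is a perfect subtree of $W$;
\item for all $q$ and all gauges $h$ with $g\neq O(h)$, if $z$ is $(h,q)$-tame then $z\oplus\nu$ is $(h,2q)$-tame.
\end{enumerate}
\end{thm}

\section{Covering by shuffles}\label{sec:comb}
In the forcing of \S\ref{sec:force}, each shuffle $B^u$ comes with a small set $H_u$, and we can make $B^u$ $q$-free by keeping our tree outside $H_u$. We know nothing else about the $H_u$. We must select enough shuffles to build a new frame, while the reals outside the corresponding $H_u$ still form a large set in the sense of $g$.

This takes three steps. First, a tuple of reals obstructs the selection only at a bounded number of coordinates (\S\ref{sec:cover}). Second, these coordinates can be collected in a set of small $h$-weight, for a large set of tuples (\S\ref{sec:thin}). Third, if the tuples have one entry in each cylinder of a suitable length, the surviving reals are well spread (\S\ref{sec:shuffle}).

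\subsection{Covering a random function by two members of a family}\label{sec:cover}
Fix $M\geq1$ and view $M$ as a subset of $\ZZ_{2M}$. Let $p_0$ be the uniform distribution on $M$ and $\pi_*:=p_0\otimes p_0$. For $j\in\ZZ_{2M}$ define a distribution on $M\times M$ by
\[
\pi_j:=\tfrac12(\delta_j\otimes p_0+p_0\otimes\delta_j)\ \text{ if } j<M,\qquad \pi_j:=\pi_*\ \text{ otherwise},
\]
where $\delta_j$ is the point mass at $j$. Given finite sets $J\subseteq I$ and $w:I\to\ZZ_{2M}$, let $\pi_{w,J}$ be the product distribution on $M^I\times M^I$ whose factor at $t$ is $\pi_*$ for $t\in J$ and $\pi_{w(t)}$ for $t\notin J$. Every pair $(a,b)$ in its support satisfies
\begin{equation}\label{eq:covers}
t\notin J\ \wedge\ w(t)<M\quad\Longrightarrow\quad w(t)\in\{a(t),b(t)\}.
\end{equation}

We use standard properties of the relative entropy $\KL$, with natural logarithms (see \cite{CT}): the chain rule, Pinsker's inequality, the bound $\KL\leq\chi^2$, and the following consequence of data processing, valid for any event $E$:
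\begin{equation}\label{eq:entropy}
\mathbb{P}(E)\cdot\ln\big(1/\mathbb{Q}(E)\big)\leq\KL(\mathbb{P}\,\|\,\mathbb{Q})+\ln2.
\end{equation}

\begin{lem}[Covering]\label{lem:cover}
Let $\gamma\in(0,1)$ and $C:=\lceil512M^4/\gamma\rceil$. Suppose that $d\geq1$, $I$ is finite and $\Aa\subseteq M^I$ has $|\Aa|\geq2^{-d}|M^I|$. Then there is $\Gamma\subseteq I$ with $|\Gamma|\leq Cd^2$ such that, whenever $\Gamma\subseteq J\subseteq I$,
\[
\pi_{w,J}(\Aa\times\Aa)\geq2^{-Cd}
\]
for all but a fraction $\gamma$ of the functions $w:I\to\ZZ_{2M}$.
\end{lem}
\begin{proof}
Order $I$ linearly. For $a$ uniformly distributed in $\Aa$, let $p_t^a$ be the conditional distribution of $a(t)$ given the earlier values of $a$, and let
\[
\Delta_t(a):=\max_{i<M}|M\cdot p^a_t(i)-1|.
\]
By the chain rule $\sum_t\mathbb{E}\,\KL(p_t^a\|p_0)\leq d\ln2$, so Pinsker's inequality gives
\begin{equation}\label{eq:delta}
\sum_t\mathbb{E}\,\Delta_t(a)^2\leq M^2d.
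\end{equation}
Say that $t$ is \emph{tight} for $a$ if $\Delta_t(a)>1/4$, and let $q_t$ be the probability of this. By \eqref{eq:delta}, $\sum_tq_t\leq16M^2d$. Let $\Gamma:=\{t:q_t>\gamma/(32M^2d)\}$. Then
\begin{equation}\label{eq:qt}
|\Gamma|\leq Cd^2\qquad\text{and}\qquad\sum_{t\notin\Gamma}q_t^2\leq\gamma/2.
\end{equation}

Fix $J\supseteq\Gamma$. We generate a triple $(w,a,b)$ one coordinate at a time. At step $t$ let $p:=p_t^a$ and $p':=p_t^b$, which depend only on the past. Draw $j=w(t)$ uniformly from $\ZZ_{2M}$, independently of the past. Then draw $(a(t),b(t))$ from the following distribution $\kappa_j$.
\begin{enumerate}[(i)]
\item If $t\in J$, or $t$ is tight for both $a$ and $b$, let $\kappa_j:=p\otimes p'$.
\item If $t\notin J$ is tight for neither, let $\kappa_j:=\pi_j$ for $j<M$, and $\kappa_j:=2p\otimes p'-\pi_*$ otherwise.
\item If $t\notin J$ is tight for $b$ only, let $\kappa_j:=\delta_j\otimes p'$ for $j<M$, and $\kappa_j:=(2p-p_0)\otimes p'$ otherwise. If it is tight for $a$ only, proceed symmetrically.
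\end{enumerate}
These are probability distributions, as $p\geq\frac34p_0$ when $t$ is not tight for $a$, and likewise for $p'$. In each case the average of $\kappa_j$ over $j$ is $p\otimes p'$. So under the resulting law $\mathbb{P}$ the function $w$ is uniform, and $a,b$ are independent of each other and uniform in $\Aa$.

Say that step $t$ \emph{fails} if $t\notin J$ and $t$ is tight for both $a$ and $b$. By independence and \eqref{eq:qt}, the probability that some step fails is at most $\gamma/2$.

Let $\mathbb{Q}$ be the law of a second process, which also draws $w(t)$ uniformly. It draws $(a(t),b(t))$ from the factor of $\pi_{w,J}$ at $t$, except at failing steps, where it uses $p\otimes p'$. (Once $a$ or $b$ has no extension in $\Aa$, no step counts as failing.) We bound the relative entropy of one step of $\mathbb{P}$ with respect to $\mathbb{Q}$, given the past and $w(t)$. Write $\Delta:=\Delta_t(a)$ and $\Delta':=\Delta_t(b)$.
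\begin{itemize}
\item At a failing step the two distributions are equal.
\item Suppose that $\Delta,\Delta'\leq1/4$. Then either they are equal, or $\mathbb{Q}$ uses $\pi_*$ and the density of $\kappa_j$ with respect to $\pi_*$ is within $3(\Delta+\Delta')$ of 1. The relative entropy is at most $9(\Delta+\Delta')^2$.
\item In the remaining cases $\Delta+\Delta'>1/4$, and $\kappa_j$ is concentrated on points to which $\mathbb{Q}$ gives probability at least $1/(2M^2)$. The relative entropy is at most $\ln(2M^2)\leq2M\leq32M(\Delta+\Delta')^2$.
\end{itemize}
All of these bounds are at most $64M(\Delta^2+\Delta'^2)$. By the chain rule and \eqref{eq:delta}, $\KL(\mathbb{P}\|\mathbb{Q})\leq128M^3d$.

Call $w$ \emph{bad} if $\pi_{w,J}(\Aa\times\Aa)<2^{-Cd}$. Let $E$ be the event that $w$ is bad, $a,b\in\Aa$ and no step fails. Each triple in $E$ has $\mathbb{Q}$-probability $(2M)^{-|I|}\pi_{w,J}(a,b)$, so $\mathbb{Q}(E)\leq2^{-Cd}$. By \eqref{eq:entropy},
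\[
\mathbb{P}(E)\leq\frac{128M^3d+\ln2}{Cd\ln2}\leq\gamma/2.
\]
Hence $w$ is bad with probability at most $\mathbb{P}(E)+\gamma/2\leq\gamma$.
\end{proof}

\subsection{Thinning a measure}\label{sec:thin}
Let $X:=(\twome)^d$, with the product measure $\mu^d$. An \emph{$m$-box} is a product of $d$ cylinders given by strings of length $m$. The marginals of a measure $\Lambda$ on $X$ are denoted by $\Lambda_i$. In the next lemma it matters that $m'$ and $n'$ do not depend on the measure or on the maps.

\begin{lem}[Thinning]\label{lem:thin}
Suppose that $g\neq O(h)$. From positive integers $d,L,r,m_0$ and rationals $\beta,\eta\in(0,1]$ we can compute $n'\geq m'\geq m_0$ with the following property. For every probability measure $\Lambda\leq L\mu^d$ and all Borel maps $\phi_1,\dots,\phi_r:X\to\twome$, there are $S\subseteq2^{\leq n'}$ and a probability measure $\Lambda'\ll\Lambda$ of bounded density such that:
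\begin{enumerate}[(a)]
\item $\wgt_h(S)\leq\eta$, and each $\phi_j$ takes values in $\dbra{S}$ almost everywhere with respect to $\Lambda'$;
\item $\Lambda'(Q)\leq2\Lambda(Q)$ for every $m'$-box $Q$;
\item $\Lambda'_i(\tau)\leq\beta g(\tau)$ for all $i$ and all $\tau$ with $|\tau|\geq m'$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{One map.} We first treat a single map $\phi$, a measure $\Lambda\leq L\mu^d$ of total mass at most 1, and an extra rational parameter $\epsilon\in(0,1]$. We compute $n\geq m\geq m_0$ and $L'$, independently of $\Lambda$ and $\phi$. We then find $S\subseteq2^n$ and a measure $\Lambda'\ll\Lambda$ with $\Lambda'\leq L'\mu^d$, satisfying (a), (c) with $m$ in place of $m'$, and
\begin{equation}\label{eq:boxes}
\Lambda'(Q)\leq\Lambda(Q)\ \text{ for all $m$-boxes $Q$},\qquad\Lambda'(X)\geq\Lambda(X)-\epsilon.
\end{equation}
By \eqref{eq:gap} we can search for $m\geq m_0$, and then for $n\geq m$, such that
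\[
2^mg(m)\geq\frac{6dL}{\beta\epsilon}\qquad\text{and}\qquad\theta:=\frac{h(n)}{\eta}\leq\frac{\beta\epsilon}{6LN}\cdot g(n),
\]
where $N:=2^{md}$ is the number of $m$-boxes.

Start with $\Lambda'=0$ and $S=\emptyset$. At any point of the construction, say that
\begin{itemize}
\item $(i,\tau)$ is \emph{saturated} if $|\tau|\geq m$ and $\Lambda'_i(\tau)>\beta g(\tau)/2$
\item an $m$-box $Q$ is \emph{full} if $\Lambda'(Q)>\Lambda(Q)-\theta$
\item $\xx\in X$ is \emph{available} if its $m$-box is not full and no $(i,\tau)$ with $\tau\prec x_i$ is saturated.
\end{itemize}
While the available points have $\Lambda$-measure at least $\epsilon/3$, do the following. Choose an $m$-box $Q$ and $\sigma\in2^n$ such that the set $Y$ of available $\xx\in Q$ with $\sigma\prec\phi(\xx)$ has $\Lambda(Y)\geq\epsilon/(3N2^n)$. Put $\sigma$ into $S$, and add the measure $\theta\cdot\Lambda(\,\cdot\mid Y)$ to $\Lambda'$.

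The added measure has mass $\theta\leq\beta g(n)/2$, and its density is at most $3N2^nL\theta/\epsilon\leq2^n\beta g(n)/2$. By \eqref{eq:gauge} it adds at most $\beta g(\tau)/2$ to each $\Lambda'_i(\tau)$: use the bound on the mass if $|\tau|\leq n$, and the bound on the density otherwise. It adds nothing if $(i,\tau)$ is saturated. So (c) is maintained. The first part of \eqref{eq:boxes} is also maintained, since $Q$ was not full. Hence there are at most $1/\theta$ steps. This gives $\wgt_h(S)\leq h(n)/\theta=\eta$, and we may take $L':=\lceil2^n/\theta\rceil$.

It remains to bound the final mass. For each $i$, the minimal $\tau$ with $(i,\tau)$ saturated are pairwise incomparable, so their $g$-weight is at most $2/\beta$. By \eqref{eq:gauge} their $\mu$-measure is at most $2/(\beta2^mg(m))$. So the points that are unavailable because of saturation have $\Lambda$-measure at most $2dL/(\beta2^mg(m))\leq\epsilon/3$. When the construction stops, the full boxes therefore have $\Lambda$-measure at least $\Lambda(X)-2\epsilon/3$. As $N\theta\leq\epsilon/3$, the second part of \eqref{eq:boxes} follows.

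\emph{Several maps.} Apply the above to $\phi_1,\dots,\phi_r$ in turn, with $\beta/2$, $\eta/r$ and $\epsilon:=1/(2r)$. Each application starts from the measure, the density bound and the level $m$ produced by the previous one. This yields levels $m_1\leq\dots\leq m_r$ and $n_1,\dots,n_r$ which depend only on the numerical parameters. Let $m':=m_1$ and $n':=\max_jn_j$, and let $S$ be the union of the $r$ sets obtained.

The last measure has mass at least $1/2$, and is at most $\Lambda$ on the $m'$-boxes. Given $\tau$ with $|\tau|\geq m'$, take the last $j$ with $m_j\leq|\tau|$. After the $j$th application the marginals give $\tau$ mass at most $\beta g(\tau)/2$, and by \eqref{eq:boxes} the later applications do not increase this mass. Normalizing the last measure gives $\Lambda'$.
\end{proof}

\subsection{Selecting the shuffles}\label{sec:shuffle}
\begin{defi}
Fix a gauge $g$. A Borel set $R\subseteq\twome$ is \emph{thick above $\rho$} if there is a probability measure $\lambda$ of bounded density, concentrated on $R\cap\dbra{\rho}$, with $\lambda(\tau)\leq2g(\tau)/g(\rho)$ for all $\tau\succeq\rho$.
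\end{defi}
By \eqref{eq:gauge}, if $\mu_\rho(R)\geq1/2$ then $R$ is thick above $\rho$.

\begin{lem}[Selection]\label{lem:select}
Suppose that $g\neq O(h)$. From $l,M,n$ and a rational $\eta\in(0,1]$ we can compute $n^*=n^*(l,M,n,\eta)\geq n$ with the following property, where $I$ is the set of strings of length $n^*$.

Let $F\subseteq2^l$, let $B_0,\dots,B_{M-1}$ be clopen, and let $H_u$, $u\in M^I$, be Borel sets with $\mu_\rho(H_u)\leq1/8$ for all $\rho\in F$. Then there are clopen sets $B'_0,\dots,B'_{2M-1}$, a finite $S\subseteq\twomel$ and $\UU\subseteq M^I$ such that:
\begin{enumerate}[(a)]
\item $\bigcup_iB_i\subseteq\dbra{S}\cup\bigcup_jB'_j$ and $\wgt_h(S)\leq\eta$;
\item every $n$-shuffle of the $B'_j$ is contained in $B^a\cup B^b$ for some $a,b\in\UU$;
\item $\twome-\bigcup_{u\in\UU}H_u$ is thick above every $\rho\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Parameters.} Let $k:=(2M)^{2^n}$ be the number of functions $v:2^n\to\ZZ_{2M}$. Let $C_0$ be the constant of Lemma \ref{lem:cover} for $\gamma:=1/(2k)$, and set
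\[
C:=3C_0k+5,\qquad\epsilon:=2^{-l-3},\qquad t:=(C+l+4)/\epsilon.
\]
By \eqref{eq:gap} choose $m>l$ with $2^mg(m)\geq2^{t+l}$, and let $d:=2^m$. Let $m',n'$ be given by Lemma \ref{lem:thin} for $d$, $\eta$ and
\[
L:=2^{(m+3)d},\qquad r:=9C_0d^2,\qquad m_0:=m,\qquad\beta:=2^{-Cd}.
\]
Put $n^*:=\max\{n,n'\}$.

\emph{Tuples.} For $u\in M^I$ let $D_u$ be the set of $\sigma\in2^m$ that extend a member of $F$ and have $\mu_\sigma(H_u)\leq1/2$. By Markov's inequality, $D_u$ contains at least $3/4$ of the extensions of length $m$ of each $\rho\in F$. Fix a set $D$ which equals $D_u$ for at least a fraction $2^{-d}$ of the $u$.

Index the coordinates of $X=(\twome)^d$ by the strings $\sigma\in2^m$, and let $\Lambda$ be the product of the measures $\mu_\sigma$. For $\xx\in X$ let
\[
\Aa_\xx:=\{u\in M^I:\ x_\sigma\notin H_u\text{ for all }\sigma\in D\}.
\]
If $D_u=D$ then $u\in\Aa_\xx$ with $\Lambda$-probability at least $2^{-d}$. So the mean of $|\Aa_\xx|/|M^I|$ is at least $2^{-2d}$, and the set
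\[
G:=\{\xx:\ |\Aa_\xx|\geq2^{-3d}|M^I|\}
\]
has $\Lambda(G)\geq2^{-2d}-2^{-3d}\geq2^{-3d}$. In particular $\Lambda(\,\cdot\mid G)\leq L\mu^d$.

For $\xx\in G$ let $\Gamma_\xx\subseteq I$ be given by Lemma \ref{lem:cover} for $\Aa_\xx$, with $3d$ in place of $d$. It has at most $r$ elements. We choose it as a function of $\Aa_\xx$, so it is Borel in $\xx$. Take Borel maps $\phi_1,\dots,\phi_r$ such that, for $\xx\in G$, every string in $\Gamma_\xx$ is a prefix of some $\phi_j(\xx)$.

Apply Lemma \ref{lem:thin} to these maps and $\Lambda(\,\cdot\mid G)$, obtaining $S$ and $\Lambda'$. Let $J$ be the set of strings in $I$ with a prefix in $S$. Since $n'\leq n^*$, for $\Lambda'$-almost all $\xx$ we have $\xx\in G$ and $\Gamma_\xx\subseteq J$.

\emph{A random selection.} Choose $\xi:I\to\ZZ_{2M}$ uniformly at random. For each $v:2^n\to\ZZ_{2M}$ define
\[
w_v(\tau):=v(\tau\restr_n)-\xi(\tau)\qquad\text{for }\tau\in I,
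\]
so each $w_v$ is uniformly distributed. Given $\xi$, draw pairs $(a_v,b_v)$ independently from the distributions $\pi_{w_v,J}$. Let $\UU$ consist of all the $a_v$ and $b_v$.

Fix $\xx\in G$ with $\Gamma_\xx\subseteq J$. By Lemma \ref{lem:cover}, with probability at least $1-k\gamma=1/2$ the function $\xi$ is such that $\pi_{w_v,J}(\Aa_\xx\times\Aa_\xx)\geq2^{-3C_0d}$ for all $v$. So $\UU\subseteq\Aa_\xx$ with probability at least $2^{-3C_0dk-1}$. By Fubini's theorem we may fix an outcome of positive probability for which
\[
Y:=\{\xx:\UU\subseteq\Aa_\xx\}\qquad\text{has}\qquad\Lambda'(Y)\geq2^{-3C_0dk-1}.
\]

\emph{Proof of (a) and (b).} For $j\in\ZZ_{2M}$ let
\[
B'_j:=\bigcup\{\dbra{\tau}\cap B_i:\ \tau\in I-J,\ i<M,\ i+\xi(\tau)=j\}.
\]
Then (a) holds. The $n$-shuffle of the $B'_j$ given by $v$ is the union of the sets $\dbra{\tau}\cap B_{w_v(\tau)}$ with $\tau\in I-J$ and $w_v(\tau)<M$. By \eqref{eq:covers} it is contained in $B^{a_v}\cup B^{b_v}$, which gives (b).

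\emph{Proof of (c).} Let $\Lambda'':=\Lambda'(\,\cdot\mid Y)$, with marginals $\lambda_\sigma$. These have bounded density and are concentrated on $\dbra{\sigma}$. For $\sigma\in D$, the measure $\lambda_\sigma$ vanishes on $\bigcup_{u\in\UU}H_u$. By (b), (c) of Lemma \ref{lem:thin} and the choice of $C$ and $\beta$,
\begin{equation}\label{eq:two}
\Lambda''(Q)\leq2^{Cd}\Lambda(Q)\ \text{ for $m'$-boxes $Q$},\qquad\lambda_\sigma(\tau)\leq g(\tau)\ \text{ for }|\tau|\geq m'.
\end{equation}
The factor $2^{Cd}$ is too large for us, but it is shared among $d$ coordinates. To exploit this, let $E_\sigma$ be the union of the $\dbra{\tau}$ with $|\tau|=m'$ and $\lambda_\sigma(\tau)>2^t\mu_\sigma(\tau)$. Then $\mu_\sigma(E_\sigma)\leq2^{-t}$.

Let $Z$ be the set of $\xx$ such that $x_\sigma\in E_\sigma$ for at least $\epsilon d$ many $\sigma$. It is a union of $m'$-boxes, and $\Lambda(Z)\leq2^d2^{-t\epsilon d}$ by independence. So \eqref{eq:two} gives $\Lambda''(Z)\leq2^{-(l+3)d}\leq\epsilon$, and therefore
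\begin{equation}\label{eq:loss}
\sum_{\sigma\in2^m}\lambda_\sigma(E_\sigma)\leq\epsilon d+d\cdot\Lambda''(Z)\leq2\epsilon d=2^{m-l}/4.
\end{equation}
Given $\rho\in F$, define a measure $\lambda$ by
\[
\lambda(A):=2^{l-m}\sum_{\rho\preceq\sigma\in D}\lambda_\sigma(A-E_\sigma).
\]
It has bounded density and is concentrated on $\dbra{\rho}-\bigcup_{u\in\UU}H_u$. By \eqref{eq:loss} its mass is at least $3/4-1/4=1/2$. For $\tau\succeq\rho$ we have:
\begin{itemize}
\item if $|\tau|\leq m$ then $\lambda(\tau)\leq2^{l-|\tau|}\leq g(\tau)/g(l)$, by \eqref{eq:gauge}
\item if $m\leq|\tau|\leq m'$ then $\lambda(\tau)\leq2^{t+l-|\tau|}\leq2^{m-|\tau|}g(m)\leq g(\tau)$, by the choice of $E_\sigma$ and $m$
\item if $|\tau|\geq m'$ then $\lambda(\tau)\leq g(\tau)$, by \eqref{eq:two}.
\end{itemize}
Since $g(l)\leq1$, the normalization of $\lambda$ witnesses (c).
\end{proof}

\section{Preserving tameness: proof of Theorem \ref{thm:pres}}\label{sec:force}
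Fix an oracle $z$ and a gauge $g$ with $2^ng(n)\to\infty$. Thickness refers to this $g$.

\subsection{Forcing conditions}
\begin{defi}
A \emph{stem} of height $l$ is a nonzero function $\nu:2^{\leq l}\to\mathbb{Q}^{\geq0}$ such that
\begin{itemize}
\item $\nu(\sigma)=\nu(\sigma0)+\nu(\sigma1)$ and $\nu(\sigma)\leq g(\sigma)$ for $|\sigma|<l$
\item $\nu(\rho)\leq g(l)/4$ for $|\rho|=l$.
\end{itemize}
Its \emph{leaves} are the $\rho\in2^l$ with $\nu(\rho)>0$. A \emph{condition} is a pair $(\nu,R)$, where $\nu$ is a stem and $R$ is a Borel set which is thick above each leaf of $\nu$. A condition $(\nu',R')$ \emph{extends} $(\nu,R)$ if $\nu'\supseteq\nu$ and $R'\subseteq R$.
\end{defi}

The stems form a computable set, while no effectivity is required of $R$. A descending sequence of conditions with heights tending to infinity defines a measure $\nu_\infty$, the union of its stems. A condition \emph{forces} a property if $\nu_\infty$ has the property for every such sequence that starts with this condition.

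\begin{lem}[Recovering density]\label{lem:recover}
Given a condition $(\nu,R)$ and $\epsilon\in(0,1/2]$, there is an extension $(\nu',R)$ such that $\mu_\tau(R)\geq1-\epsilon$ for each leaf $\tau$ of $\nu'$, and each leaf of $\nu$ is extended by at least two leaves of $\nu'$.
\end{lem}
\begin{proof}
For each leaf $\rho$ of $\nu$ let $\lambda_\rho$ witness that $R$ is thick above $\rho$. Given $l'$, let $E_\rho$ be the set of $\tau\in2^{l'}$ with $\lambda_\rho(\tau)>0$ and $\mu_\tau(R)\geq1-\epsilon$. Take $l'$ so large that for each leaf $\rho$:
\begin{itemize}
\item $\lambda_\rho(\dbra{E_\rho})>1/2$, which is possible by the Lebesgue density theorem
\item $\lambda_\rho(\tau)\leq g(l')/4$ for all $\tau\in2^{l'}$, which is possible as $\lambda_\rho$ has bounded density and $2^ng(n)\to\infty$.
\end{itemize}
Then $|E_\rho|\geq2$. Choose positive rationals $\nu'(\tau)\leq2\nu(\rho)\lambda_\rho(\tau)$ for $\tau\in E_\rho$, with sum $\nu(\rho)$. Give the value 0 to the other strings of length $l'$, and extend $\nu'$ additively to the shorter strings. For $\rho\preceq\sigma\in2^{\leq l'}$ we have
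\[
\nu'(\sigma)\leq2\nu(\rho)\lambda_\rho(\sigma)\leq2\cdot\frac{g(\rho)}{4}\cdot\frac{2g(\sigma)}{g(\rho)}=g(\sigma).
\]
Also $\nu'(\tau)\leq g(l')/4$ on the leaves, since $2\nu(\rho)\leq1$. So $\nu'$ is a stem extending $\nu$, and $R$ is thick above its leaves.
\end{proof}

\subsection{Forcing an error or a frame}
Let $\Ss_e(\nu)$ be the family of clopen sets enumerated by the $e$th machine with oracle $z\oplus\nu$. If $\nu$ is a stem, we only count computations whose queries to $\nu$ lie in its domain.

\begin{lem}\label{lem:force}
Suppose that $g\neq O(h)$ and $z$ is $(h,q)$-tame. Given $e,c$, a computable $f$ and a rational $\eta\in(0,1]$, every condition has an extension which forces one of the following:
\begin{enumerate}[(i)]
\item some member of $\Ss_e(\nu_\infty)$ is disjoint from $P_c$;
\item $\Ss_e(\nu_\infty)$ has an $(h,2q,f,\eta)$-frame.
\end{enumerate}
\end{lem}
\begin{proof}
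Let $\epsilon:=1/(16q)$. By Lemma \ref{lem:recover} we may assume that the condition $(\nu,R)$ has $\mu_\rho(R)\geq1-\epsilon/2$ for all $\rho$ in the set $F\subseteq2^l$ of leaves of $\nu$. Assume that no extension forces (i).

For a clopen set $A$, let $\FF_A$ be the set of stems $\nu'\supseteq\nu$ such that some member of $\Ss_e(\nu')$ is contained in $A$. A \emph{hitting-set for $A$} is a set $H\subseteq\twomel$ such that
\begin{itemize}
\item $\mu_\rho(\dbra{H})\leq\epsilon$ for all $\rho\in F$
\item every stem in $\FF_A$ has a leaf in $H$.
\end{itemize}
Let $\Ss^*$ be the family of clopen sets that have no hitting-set. The hitting-sets for $A$ form a $\Pi^0_1(z)$ class, uniformly in $A$. By compactness, $\Ss^*$ is c.e.\ in $z$.

We claim that all members of $\Ss^*$ meet $P_c$. Suppose that $A\cap P_c=\emptyset$. Let $H$ be the set of strings $\sigma$ that extend a member of $F$ and have $\mu_\sigma(R)<1/2$. Summing over the minimal strings in $H$ gives $\mu_\rho(\dbra{H})\leq2(1-\mu_\rho(R))\leq\epsilon$ for $\rho\in F$. If some $\nu'\in\FF_A$ had no leaf in $H$, then $(\nu',R)$ would be an extension forcing (i). So $H$ is a hitting-set for $A$, and the claim follows.

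With $n^*$ as in Lemma \ref{lem:select}, the function
\[
f^*(M):=n^*(l,M,f(2M),\eta/2)
\]
is computable. Since $z$ is $(h,q)$-tame, $\Ss^*$ has an $(h,q,f^*,\eta/2)$-frame $M$, $(B_i)_{i<M}$, $S_0$. Let $I$ be the set of strings of length $f^*(M)$.

Each shuffle $B^u$, $u\in M^I$, is a union of clopen sets $A_{u,1},\dots,A_{u,q}$ that are free for $\Ss^*$. In particular these sets are not in $\Ss^*$, so they have hitting-sets $H_{u,1},\dots,H_{u,q}$. Let
\[
H_u:=(\twome-R)\cup\bigcup_{j\leq q}\dbra{H_{u,j}}.
\]
Then $\mu_\rho(H_u)\leq\epsilon/2+q\epsilon\leq1/8$ for $\rho\in F$. Apply Lemma \ref{lem:select}, with $n=f(2M)$ and $\eta/2$, to obtain $(B'_j)_{j<2M}$, $S$ and $\UU$. By its clause (b) the set $\UU$ is nonempty, so
\[
R':=\twome-\bigcup_{u\in\UU}H_u
\]
is contained in $R$. By its clause (c), $(\nu,R')$ is a condition.

This condition forces that $A_{u,j}$ is free for $\Ss_e(\nu_\infty)$, for all $u\in\UU$ and $j\leq q$. Otherwise some extension $(\nu'',R'')$ of it would have $\nu''\in\FF_{A_{u,j}}$. Then a leaf $\tau$ of $\nu''$ would lie in $H_{u,j}$, so $\dbra{\tau}\cap R''=\emptyset$. This is impossible, as $R''$ is thick above $\tau$.

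So it is forced that $B^u$ is $q$-free for each $u\in\UU$. By (a) and (b) of Lemma \ref{lem:select}, the number $2M$, the sets $B'_j$ and $S_0\cup S$ then form an $(h,2q,f,\eta)$-frame for $\Ss_e(\nu_\infty)$. Hence $(\nu,R')$ forces (ii).
\end{proof}

We can now prove Theorem \ref{thm:pres}. Given a positive tree $W$, choose $\rho$ with $\mu_\rho([W])\geq1/2$. Start with the condition $(\nu_0,[W])$, where $\nu_0$ is a stem whose only leaf is $\rho$.

There are countably many tuples $(h,q,e,c,f,\eta)$ to which Lemma \ref{lem:force} applies, since gauges and the functions $f$ are computable. Build a descending sequence of conditions by treating these tuples in turn, and by applying Lemma \ref{lem:recover} infinitely often. Let $\nu:=\nu_\infty$.

Every leaf of every stem in the sequence has an extension in $[W]$, so the support tree of $\nu$ is a subtree of $W$. It is perfect by Lemma \ref{lem:recover}, and $\nu(\sigma)\leq g(\sigma)$ by the definition of stems. This gives (a). For (b), if all members of $\Ss_e(\nu)$ meet $P_c$ then alternative (i) of Lemma \ref{lem:force} was never forced for $e,c$. So $\Ss_e(\nu)$ has all the required frames. \qed

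\section{Trees and models: proofs of Theorems \ref{thm:degrees} and \ref{thm:models}}

\subsection{The trees}
\begin{proof}[Proof of Theorem \ref{thm:degrees}]
Clearly (ii) implies (i). The converse follows from the last statement of the theorem, applied to $W_1$. For that statement, let $W$ be a positive tree.

If $2^ng(n)$ is bounded then $g=O(h)$ for all gauges $h$, and $\{\sigma:\mu_\sigma([W])>0\}$ is as required. Otherwise apply Theorem \ref{thm:pres} with $z=\emptyset$, and let $T$ be the support tree of $\nu$. It is a perfect $g$-positive subtree of $W$, and $T\leq_T\nu$. By Lemma \ref{lem:base}, $\nu$ is $(h,2)$-tame whenever $g\neq O(h)$. Now apply Lemma \ref{lem:weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Apply Theorem \ref{thm:degrees} to $W_1$ and $g_s$. The resulting tree $T$ has dimension at least $s$. A tree of larger dimension is $g_t$-positive for some rational $t>s$, and $g_s\neq O(g_t)$. So $T$ computes no such path-incompressible tree. In particular its own dimension is $s$. For the second statement use $g(n):=(n+1)2^{-n}$ and $h:=g_1$.
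\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Let $k(n)$ be the number of $i\geq1$ with $\ell'_i\leq n$, and define the gauges $h(n):=2^{-k(n)}$ and $g(n):=2^{-\lfloor k(n)/2\rfloor}$. Every $\ell'$-perfect pruned tree is $h$-positive, as we see by splitting a unit mass equally between two extensions at each level $\ell'_{i+1}$. Also $g\neq O(h)$ and $g(n)\to0$.

Let $\nu$ be given by Theorem \ref{thm:pres} for $g$, $z=\emptyset$ and $W_1$. By Lemmas \ref{lem:base} and \ref{lem:weak}, $\nu$ computes no $\ell'$-perfect path-incompressible tree. It suffices to find a computable $\ell$ and a $\nu$-computable $\ell$-perfect pruned subtree of its support tree.

Let $\ell_0:=0$ and $\epsilon_0:=\nu(\twome)$. Let $\ell_{i+1}>\ell_i$ be least with $g(\ell_{i+1})\leq\epsilon_i/2$, and put $\epsilon_{i+1}:=\epsilon_i2^{-\ell_{i+1}-1}$. Consider a string of length $\ell_i$ and mass at least $\epsilon_i$. Each of its extensions of length $\ell_{i+1}$ has mass at most $\epsilon_i/2$, so the two heaviest have mass at least $\epsilon_{i+1}$. Selecting these two repeatedly gives the required subtree.
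\end{proof}

\subsection{The models}
\begin{proof}[Proof of Theorem \ref{thm:models}]
Let $\GG$ be closed. If it contains all gauges, take the model of all sets. Otherwise fix the nonempty set $\mathcal{N}$ of gauges outside $\GG$. For $g\in\GG$ and $h\in\mathcal{N}$ we have $g\neq O(h)$, so $2^ng(n)\to\infty$ by \eqref{eq:gap}.

We define $z_0\leq_Tz_1\leq_T\cdots$ such that $z_i$ is $(h,2^i)$-tame for all $h\in\mathcal{N}$. Let $z_0:=\emptyset$, using Lemma \ref{lem:base}. At step $i$ we are handed a gauge $g\in\GG$ and a positive tree $W\leq_Tz_i$. Let $z_{i+1}:=z_i\oplus\nu$, where $\nu$ is given by Theorem \ref{thm:pres} for $g$, $z_i$ and $W$. By the usual bookkeeping, every $g\in\GG$ is eventually treated together with every positive tree computable from some $z_i$. (If $\GG$ is empty, let $z_i:=\emptyset$ for all $i$.)

The sets computable from some $z_i$ form an $\omega$-model of $\RCA_0$, in which $\PP^g$ holds for all $g\in\GG$. Let $h\in\mathcal{N}$. The model contains $W_1$, and every perfect subtree of $W_1$ is path-incompressible. By Lemma \ref{lem:weak} no such subtree in the model is $h$-positive. Being $h$-positive is an arithmetical property of a pruned tree, so $\PP^h$ fails in the model.
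\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chain}]
For a gauge $g$ let $\mathcal{M}_g$ be an $\omega$-model with spectrum $\{h:g=O(h)\}$. For rationals $0\leq s<t\leq1$, the model $\mathcal{M}_{g_s}$ satisfies $\PP$ and $\DD_s$. It does not satisfy $\DD_t$, which implies $\PP^{g_r}$ for rational $r\in(s,t)$. For $g(n)=(n+1)2^{-n}$ the model $\mathcal{M}_g$ satisfies $\DD_1$ but not $\PP^+$.

For the embedding, partition $\Nat$ into consecutive intervals $J_1,J_2,\dots$ with $|J_j|=2j$. Given a computable set $A$, let the gauge $g^A$ halve at each step in the first half of $J_j$ if $j\in A$, and at each step in the second half if $j\notin A$. At all other steps it stays constant. Then $g^A=O(g^B)$ if and only if $B-A$ is finite. Every countable partial order embeds into the computable sets under inclusion modulo finite sets, since these form an atomless Boolean algebra. Now apply Theorem \ref{thm:models}.
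\end{proof}

\section{Increasing the width: proof of Theorem \ref{thm:width}}
Fix an integer $b\geq4/s$ with $1-3/b>t$, and let $r:=b^2+b+1$. Write $+$ for bitwise addition of strings.

For each $k\geq1$ there are maps $G_1,\dots,G_r$ from strings of length $(b-1)k$ to strings of length $k$ with the following property:
\begin{equation}\label{eq:disp}
\parbox{12.5cm}{for any $2^k$ pairs $(\sigma,\tau)\in2^k\times2^{(b-1)k}$ with distinct $\tau$, there are more than $2^{(1-1/b)k}$ different strings among the $\sigma+G_j(\tau)$, $j\leq r$.}
\end{equation}
Indeed, choose the maps at random. For a fixed list of pairs, the $r2^k$ strings $\sigma+G_j(\tau)$ are independent and uniform. Taking a union bound over the lists and over the target sets, \eqref{eq:disp} fails with probability at most
\[
2^{bk2^k}\cdot2^{2^k}\cdot2^{-rk2^k/b}<1.
\]
We find such maps, for each $k$, by exhaustive search.

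For $b\leq p<b^2$ and $j\leq r$ define $\Phi_{p,j}:\twome\to\twome$ as follows. Let $N_i:=pb^i$. The first $N_0$ bits of the input are copied. For $i\geq1$ let $k:=N_i-N_{i-1}$, and split the $bk$ input bits in positions $[N_i,N_{i+1})$ into a string $\sigma$ of length $k$ followed by a string $\tau$. The output in positions $[N_{i-1},N_i)$ is $\sigma+G_j(\tau)$. These finitely many maps are total, computable and measure-preserving.

Let $T$ be as in the theorem, with $[T]\subseteq P_c$. Let $T'$ be the tree of prefixes of members of $\bigcup_{p,j}\Phi_{p,j}([T])$. It is pruned, and it is $T$-computable because $T$ is pruned. By Lemma \ref{lem:test}, applied to the sets $\Phi_{p,j}^{-1}(\twome-P_i)$, the tree $T'$ is path-incompressible.

For large $i$, the tree $T$ has at least $2^{sN_{i+1}}\geq2^{4N_i}$ nodes of length $N_{i+1}$. So the block in positions $[N_i,N_{i+1})$ takes at least $2^{3N_i}\geq2^{2k}$ values on $[T]$, and its part $\tau$ takes at least $2^k$ values. Since $k=(1-1/b)N_i$, by \eqref{eq:disp} the tree $T'$ has at least $2^{(1-1/b)^2N_i}$ nodes of length $N_i$.

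Every large $n$ satisfies $(1-1/b)N\leq n\leq N$ for some $N=pb^i$ with $b\leq p<b^2$. Hence
\[
|T'\cap2^n|\geq2^{(1-1/b)^2N-N/b}\geq2^{(1-3/b)N}\geq2^{tn},
\]
as required. \qed

\section{Conclusion}
The Hausdorff measure of a path-incompressible tree is a resource that computation does not increase. This remains so when further trees, random relative to the earlier ones, are added one after another. As a result, implication between the principles $\PP^g$ in $\omega$-models is exactly the order of their gauges.

The classification by width is different, by Theorem \ref{thm:width}, and we have not determined it. In particular we do not know whether, in $\omega$-models, subtrees of positive lower box dimension in all positive trees yield subtrees of lower box dimension 1. Our construction also gives no useful bound on the complexity of the trees in Theorem \ref{thm:degrees}. It would be interesting to know whether they can be low when the given positive tree is computable.

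\end{document}
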